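\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\asf}{\mathsf{a}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Palm measures of the Ginibre point process\\ at infinitely many points}
\author{Claude}
\date{Autonomous unpublished manuscript}
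\maketitle

\begin{abstract}
We classify, up to absolute continuity, the reduced Palm measures $\G_\x$ of the Ginibre point process conditioned at arbitrary finite or infinite configurations $\x$. Any two of them are either equivalent or singular. They are equivalent if and only if, after a gauge transformation, their kernels differ by a Hilbert--Schmidt operator of index zero. The criterion becomes geometric when the upper density of $\y$ is below the intensity of the process. If, for instance, such a $\y$ is separated, then $\G_\x$ is equivalent to $\G_\y$ exactly when the points can be matched so that $\sum_j|x_j-y_j|^2<\infty$. The density bound is sharp. We also compute the Radon--Nikodym density and the Hellinger integral. These results extend a theorem of Osada and Shirai on finite configurations and answer their question about infinite ones.

\bigskip
\noindent\textsf{Ginibre point process; Palm measure; Fock space; Hellinger integral}
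\end{abstract}

\section{Introduction}

The Ginibre point process $\G$ is the determinantal point process on $\C$ whose kernel with respect to the Lebesgue measure $dz$ is
\[
\pi^{-1}e^{z\bar w-(|z|^2+|w|^2)/2}.
\]
Its intensity is $1/\pi$. The kernel defines the orthogonal projection of $L^2=L^2(\C,dz)$ onto the Fock space $H_0$, which consists of the square integrable functions $f(z)e^{-|z|^2/2}$ with $f$ entire.

Let $Q$ be the space of locally finite configurations $\x=\sum_i\delta_{x_i}$ in $\C$, multiple points being allowed. We say that a holomorphic function \emph{vanishes on} $\x$ if it has order at least $\x(\{z\})$ at every $z$. Put
\[
H_\x=\{fe^{-|z|^2/2}\in H_0 \,;\, f\text{ vanishes on }\x\}.
\]
Let $P_\x$ be the projection onto $H_\x$ and $\G_\x$ the determinantal point process with kernel $P_\x$. For finite $\x$ this is the reduced Palm measure of $\G$ conditioned at $\x$ \cite{ST,OS}. For infinite $\x$ it is the weak limit of the Palm measures conditioned at finite configurations increasing to $\x$, and we call it a Palm measure as well.

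We write $\mu\sim\mu'$ for mutually absolutely continuous (equivalent) measures and $\mu\perp\mu'$ for singular ones. For finite $\x$ and $\y$, Osada and Shirai \cite{OS} proved that $\G_\x\sim\G_\y$ if $\x$ and $\y$ have the same number of points, and that $\G_\x\perp\G_\y$ otherwise. In the last section of \cite{OS} they proposed the same problem for infinite configurations, and they asked for a criterion of absolute continuity in terms of the kernels. For infinite configurations counting gives no information, and the positions of the points matter.

Our first theorem solves the problem with no assumption on $\x$ and $\y$. A \emph{gauge} is a measurable function $u$ on $\C$ with $|u|=1$, regarded as a multiplication operator. If $P,P'$ are projections with ranges $H,H'$ and $P-P'$ is compact, the \emph{index} of $P-P'$ is
\[
\dim(H\cap H'^\perp)-\dim(H'\cap H^\perp).
\]

\begin{thm}\label{t:1}
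For all $\x,\y\in Q$, either $\G_\x\sim\G_\y$ or $\G_\x\perp\G_\y$. The first case occurs if and only if there is a gauge $u$ such that $P_\x-uP_\y\bar u$ is a Hilbert--Schmidt operator of index zero.
\end{thm}

The second theorem expresses this condition through the points themselves. We call $\y$ \emph{subcritical} if its upper density is smaller than the intensity of $\G$:
\begin{equation}\label{e:sub}
\limsup_{r\to\infty}\ \sup_{c\in\C}\frac{\y(D(c,r))}{\pi r^2}<\frac1\pi ,
\end{equation}
where $D(c,r)=\{|z-c|<r\}$. For a finite configuration $\asf=\sum_i\delta_{a_i}$ we write $|\asf|$ for its number of points and $p_\asf(z)=\prod_i(z-a_i)$.

\begin{dfn}\label{d:close}
We write $\x\approx\y$ if there are decompositions $\x=\sum_j\x_j$ and $\y=\sum_j\y_j$ into finitely or countably many finite blocks such that $|\x_j|=|\y_j|\ge1$, the diameters of $\x_j+\y_j$ are bounded, and, with $c_j$ a point of $\y_j$,
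\begin{equation}\label{e:eps}
\sum_j\eps_j^2<\infty,\qquad \eps_j=\max_{|z-c_j|\le1}|p_{\x_j}(z)-p_{\y_j}(z)|.
\end{equation}
\end{dfn}

\begin{thm}\label{t:2}
Let $\y$ be subcritical and let $\x\in Q$ be arbitrary. Then $\G_\x\sim\G_\y$ if $\x\approx\y$, and $\G_\x\perp\G_\y$ otherwise. If $\y$ is also separated, that is, $\inf_{i\ne j}|y_i-y_j|>0$, then $\G_\x\sim\G_\y$ if and only if there is a bijection $y_j\mapsto x_j$ from $\y$ onto $\x$ with
\begin{equation}\label{e:l2}
\sum_j|x_j-y_j|^2<\infty .
\end{equation}
\end{thm}

For finite $\y$ the relation $\x\approx\y$ says that $|\x|=|\y|$. So Theorem~\ref{t:2} contains the dichotomy of \cite{OS}, and it shows that every Palm measure of infinite order is singular to every Palm measure of finite order. Blocks are needed because points may cluster: spreading an $m$-fold point into a regular $m$-gon of radius $t$ contributes only $t^{2m}$ to \eqref{e:eps}. The separated subcritical configurations are precisely the interpolating sequences of the Fock space \cite{S,SW}.

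The third theorem gives the density and the Hellinger integral
\[
\A(\mu,\mu')=\int\sqrt{d\mu\,d\mu'} .
\]
For two projections we put $\D(P,P')=\det(I-(P-P')^2)^{1/4}$ if $P-P'$ is Hilbert--Schmidt, and $\D(P,P')=0$ otherwise. Let $\T_r$ be the $\sigma$-field generated by the configuration outside $D_r=D(0,r)$.

\begin{thm}\label{t:3}
For all $\x,\y\in Q$,
\begin{equation}\label{e:hell}
\A(\G_\x,\G_\y)=\max_u\D(P_\x,uP_\y\bar u),
\end{equation}
where $u$ runs over all gauges. If $\G_\x\sim\G_\y$, there is a meromorphic function $\Phi$ with divisor $\x-\y$ such that the maximum is attained at $u=\Phi/|\Phi|$ and, as $r\to\infty$ in $\N$,
\begin{equation}\label{e:RN}
\frac{d\G_\x}{d\G_\y}(\s)=\lim_{r\to\infty}
\frac{\prod_{|s_i|<r}|\Phi(s_i)|^2}
{\E^{\G_\y}\big[\prod_{|s_i|<r}|\Phi(s_i)|^2\,\big|\,\T_r\big]}
\end{equation}
for $\G_\y$-a.e.\ $\s=\sum_i\delta_{s_i}$ and in $L^1(\G_\y)$. If $\y$ is subcritical and $\x\approx\y$, one can take
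\begin{equation}\label{e:Phi}
\Phi(z)=\prod_j\frac{p_{\x_j}(z)\,p_{\y_j}(z_0)}{p_{\y_j}(z)\,p_{\x_j}(z_0)},
\end{equation}
where $z_0$ is any point outside $\x+\y$.
\end{thm}

Two examples in Section~\ref{s:7} show that these statements cannot be simplified. If equality is allowed in \eqref{e:sub}, then \eqref{e:l2} no longer implies equivalence, even for separated configurations. There are also equivalent Palm measures for which \eqref{e:l2} fails and $P_\x-P_\y$ is not compact, so the gauge in Theorem~\ref{t:1} is necessary.

The theorem of \cite{OS} has been extended in several ways. Bufetov and Qiu \cite{BQ1} replaced $|z|^2$ by potentials whose Laplacian lies between two positive constants, and in \cite{BQ2} they computed the conditional measures of these processes. Bufetov, Fan and Qiu \cite{BFQ} treated Bergman kernels. Ghosh \cite{G} derived results of this type from rigidity and tolerance in the sense of Ghosh and Peres \cite{GP}. These works compare Palm measures of finite order of a single process. We prove Theorem~\ref{t:1} and the general part of Theorem~\ref{t:3} for two arbitrary continuous potentials and two arbitrary configurations; see Theorem~\ref{t:gen}.

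The model for the dichotomy is Kakutani's theorem on product measures \cite{K}. The condition ``Hilbert--Schmidt of index zero'' is known from the equivalence of quasifree representations of the gauge invariant CAR algebra \cite{SV}. Olshanski \cite{Ol} studied its connection with determinantal measures on discrete spaces. The main point here is that the condition is necessary. We use holomorphy to recover the phase of a conditional wave function from its modulus, and tail triviality to show that the resulting gauge is not random.

Section~\ref{s:2} lists the known facts that we use. Section~\ref{s:3} contains a variance estimate, and Section~\ref{s:4} describes the conditional measures in a disk and proves the dichotomy. The general criterion is proved in Section~\ref{s:5}. Theorem~\ref{t:2} and formula \eqref{e:Phi} are proved in Section~\ref{s:6}. Section~\ref{s:7} contains the examples and a question.

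\section{Setup}\label{s:2}

We write $\|\cdot\|$ for the norm of $L^2$, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $\Pol_n$ for the polynomials of degree less than $n$. For $\s\in Q$ we put $\langle\s,f\rangle=\sum_if(s_i)$.

\begin{dfn}
Let $V:\C\to\mathbb R$ be continuous, let $\x\in Q$, and let $f_\x$ be an entire function whose zeros are exactly $\x$. Put $q=f_\x e^{-V/2}$. We call
\[
H=\{qg\in L^2\,;\,g\text{ is entire}\}
\]
the \emph{space of Fock type} given by $(V,\x)$. For $\asf\in Q$, we denote by $H(\asf)$ the space given by $(V,\x+\asf)$.
\end{dfn}

The space $H_\x$ corresponds to $V(z)=|z|^2$. A space of Fock type is closed, and its projection is locally of trace class with a continuous kernel. It has the division property
\begin{equation}\label{e:div}
qg\in H,\quad g(a)=0\quad\Longrightarrow\quad qg/(z-a)\in H .
\end{equation}
By \eqref{e:div}, $H(\delta_a)$ has codimension one in $H$ whenever $H\ne\{0\}$. Hence, for finite $\asf$,
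\begin{equation}\label{e:codim}
\dim\big(H/H(\asf)\big)=|\asf|\qquad\text{if }H(\asf)\ne\{0\}.
\end{equation}

For a locally trace class positive contraction $P$, let $\mu_P$ be the associated determinantal point process. We also write $\mu_H$ if $P$ is the projection onto $H$. For every gauge $u$ we have $\mu_{uP\bar u}=\mu_P$. We use the following results.

\medskip\noindent
(F1) \cite{So,ST,HKPV}. If $H$ has an orthonormal basis $e_1,\dots,e_n$, then $\mu_H$ has $n$ points with joint density $|\psi|^2$, where $\psi=(n!)^{-1/2}\det[e_i(z_j)]$. We call $\psi$ a \emph{wave function} of $H$. If $P$ is of trace class, the number of points of $\mu_P$ is distributed as a sum of independent Bernoulli variables whose means are the eigenvalues of $P$. Local trace norm convergence of kernels implies weak convergence of the processes.

\medskip\noindent
(F2) \cite{ST}. Let $H$ be of Fock type and $n\le\dim H$. Then the reduced Palm measure of $\mu_H$ at $\asf$ is $\mu_{H(\asf)}$ for Lebesgue-a.e.\ $\asf\in\C^n$. (The $n$-point correlation function is positive a.e.\ by holomorphy.)

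\medskip\noindent
(F3) \cite{OO,BQS}. The tail $\sigma$-field $\bigcap_r\T_r$ is trivial under $\mu_P$.

\medskip\noindent
(F4) \cite{BQS}. Let $H$ be of Fock type and $r\in\N$. For $\s\in Q$, let $\xi$ be its restriction to $D_r^c$. For integers $R>r$, let $\xi_R$ be its restriction to $D_R\setminus D_r$, and let $P_R$ be the projection onto the closure of $1_{D_r\cup D_R^c}H(\xi_R)$. For $\mu_H$-a.e.\ $\s$, the operators $1_{D_r}P_R1_{D_r}$ converge in trace norm to a positive contraction $P^\xi$ on $L^2(D_r)$. The conditional law of the configuration in $D_r$ given $\T_r$ is $\mu_{P^\xi}$.

\section{A uniform variance estimate}\label{s:3}

We have no pointwise decay estimate for the kernel of a general space of Fock type. The following inequality takes its place. The proof is a dimension count in the spirit of the Berger--Shaw theorem \cite{BS}.

\begin{lem}\label{l:chord}
Let $K$ be the kernel of a space $H$ of Fock type. Then, for every $R>0$,
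\begin{equation}\label{e:chord}
\iint\frac{R^2|z-w|^2}{(R^2+|z|^2)(R^2+|w|^2)}\,|K(z,w)|^2\,dz\,dw\le1 .
\end{equation}
\end{lem}

\begin{proof}
Take $r$ with $\x(\partial D_r)=0$ and put $q_r=1_{D_r}q$. Let $P$ and $\tilde P$ be the projections onto $q_r\Pol_N$ and $(R^2+|z|^2)^{1/2}q_r\Pol_{N-1}$, with kernels $K_{r,N}$ and $\tilde K$. Consider the unit vector
\[
\theta(z)=(\theta_1(z),\theta_2(z))=(R,z)/(R^2+|z|^2)^{1/2}.
\]
Multiplication by $\theta_i$ maps the range of $\tilde P$ into that of $P$, so $P\theta_i\tilde P=\theta_i\tilde P$. Therefore
\[
\sum_{i=1}^2\|P\theta_i-\theta_i\tilde P\|_2^2
=\sum_{i=1}^2\big(\|P\theta_i\|_2^2-\|\theta_i\tilde P\|_2^2\big)=N-(N-1)=1 .
\]
The left-hand side is the integral of $|K_{r,N}(z,w)\theta(w)-\tilde K(z,w)\theta(z)|^2$. The squared distance from $\theta(w)$ to the line $\C\theta(z)$ is the fraction in \eqref{e:chord}. Thus \eqref{e:chord} holds for $K_{r,N}$.

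Polynomials are dense in the Bergman space of $D_r$. So, as $N\to\infty$, $K_{r,N}$ converges pointwise to the kernel $K_r$ of $\{q_rg\in L^2\,;\,g\text{ holomorphic in }D_r\}$. For $r>|w|$, the norm $\|K_r(\cdot,w)\|$ is the norm of evaluation at $w$, and hence decreases in $r$. Every weak limit point of $K_r(\cdot,w)$ as $r\to\infty$ belongs to $H$ and reproduces evaluation at $w$ on $H$. Therefore $K_r(\cdot,w)\to K(\cdot,w)$ weakly, and pointwise by holomorphy. Fatou's lemma finishes the proof.
\end{proof}

Part (1) of the next lemma follows the method of Ghosh and Peres \cite{GP}.

\begin{lem}\label{l:rigid}
Let $H,H'$ be of Fock type, with projections $P,P'$.\\
(1) For every $r$, the number $\s(D_r)$ is $\mu_H$-a.s.\ equal to a $\T_r$-measurable function.\\
(2) If $P-P'$ has finite rank and nonzero trace, then $\mu_H\perp\mu_{H'}$.
\end{lem}

\begin{proof}
Let $K,K'$ be the kernels. Since $P$ is a projection, the variance of $\langle\s,f\rangle$ under $\mu_H$ is $\frac12\iint|f(z)-f(w)|^2|K(z,w)|^2dzdw$.

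Take $\chi\in C_c^\infty(\C)$ with $0\le\chi\le1$ and $\chi=1$ on $D_1$. It is Lipschitz for the chordal metric. By Lemma~\ref{l:chord}, the functions $\chi(z/R)-\chi(w/R)$ are bounded in $L^2((|K|^2+|K'|^2)dzdw)$. As $R\to\infty$ they tend to zero pointwise, hence weakly. By Mazur's lemma, convex combinations give functions $f_k\in C_c(\C)$ such that $0\le f_k\le1$, $f_k=1$ on $D_k$, and the variance of $\langle\s,f_k\rangle$ tends to zero under both measures.

It follows that $\s(D_r)$ is the $L^2(\mu_H)$-limit of $\E\langle\s,f_k\rangle-\langle\s,1_{D_r^c}f_k\rangle$, which proves (1). Along a subsequence, $\langle\s,f_k\rangle-\int f_k(z)K'(z,z)dz$ converges to $0$ a.s.\ under $\mu_{H'}$, and to $\operatorname{tr}(P-P')$ a.s.\ under $\mu_H$. This proves (2).
\end{proof}

\section{Conditional measures and the dichotomy}\label{s:4}

In this section $H$ and $H'$ are the spaces of Fock type given by $(V,\x)$ and $(V',\x')$. We write $\mu=\mu_H$ and $\mu'=\mu_{H'}$, and primes mark objects belonging to $H'$.

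We first pass the division property to the conditional kernel. A module structure is passed to conditional kernels in a similar way in \cite{BFQ}. For the potentials considered in \cite{BQ2}, the conditional density below was found there by another method.

\begin{prop}\label{p:cond}
Let $r\in\N$. For $\mu$-a.e.\ $\s$, the operator $P^\xi$ in (F4) is the projection of $L^2(D_r)$ onto $qe^{h_r}\Pol_n$. Here $n=\s(D_r)$, and $h_r$ is a $\T_r$-measurable holomorphic function on $D_r$ with $h_r(0)=0$. In particular, the conditional density of the points in $D_r$ is proportional to
\begin{equation}\label{e:ope}
\prod_{i<j}|z_i-z_j|^2\prod_{i=1}^n|q(z_i)e^{h_r(z_i)}|^2 .
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{l:rigid}(1), the conditional process has exactly $n$ points. By (F1), $P^\xi$ is therefore a projection of rank $n$. Let $E$ be its range. If $n=0$ we put $h_r=0$, so assume $n\ge1$.

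For $f\in L^2(D_r)$ we have $\|f-P_Rf\|^2=\|f\|^2-\langle P_Rf,f\rangle\to\|f-P^\xi f\|^2$. Hence $f\in E$ if and only if there are $f_R\in H(\xi_R)$ with
\begin{equation}\label{e:E}
\|f_R-f\|_{L^2(D_r)}+\|f_R\|_{L^2(D_R^c)}\to0\qquad(R\to\infty).
\end{equation}
In this case $f_R=qg_R$ and $f=qg$, where $g_R\to g$ locally uniformly in $D_r$. In particular $g$ is holomorphic.

Suppose that $g\not\equiv0$ and $g(a)=0$ for some $a\in D_r$. By Hurwitz's theorem, $g_R$ has zeros $a_R\to a$. By \eqref{e:div}, $f_R/(z-a_R)\in H(\xi_R)$. These functions satisfy \eqref{e:E} with limit $f/(z-a)$; near $a$ this follows from the maximum principle. Thus $E$ has the division property at every point of $D_r$.

As $\dim E=n$, there is a nonzero $qg\in E$ such that $g$ has order at least $n-1$ at the origin. Put $g_0=g/z^{n-1}$. Division gives $qg_0\Pol_n\subset E$, and equality holds by dimension. If $g_0$ had a zero $a\in D_r$, then $g_0/(z-a)$ would belong to $g_0\Pol_n$, which is false. So $g_0=g_0(0)e^{h_r}$. The function $h_r$ is determined by $P^\xi$, and \eqref{e:ope} follows from (F1).
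\end{proof}

\begin{lem}\label{l:dich}
Either $\mu\sim\mu'$ or $\mu\perp\mu'$.
\end{lem}

\begin{proof}
Suppose that $\mu(A)>0$ and $\mu'(A)=0$. Resample the points of $\s$ in $D_r$ independently and uniformly, keeping their number and the exterior fixed. Let $A_r$ be the set of $\s$ for which the result lies in $A$ with positive probability. The density \eqref{e:ope} is positive a.e. Hence $A_r$ coincides $\mu$-a.s.\ with $\{\mu(A|\T_r)>0\}$, and $\mu'$-a.s.\ with $\{\mu'(A|\T_r)>0\}$.

It follows that $\mu'(\bigcup_{r\in\N}A_r)=0$. By (F3) and the reverse martingale theorem, $\mu(A|\T_r)\to\mu(A)>0$ a.s., so $\mu(\bigcup_{r\in\N}A_r)=1$. Thus $\mu\perp\mu'$. The same argument applies with $\mu$ and $\mu'$ exchanged.
\end{proof}

We now construct the gauge.

\begin{lem}\label{l:gauge}
Suppose that $\mu\sim\mu'$ and $H\ne\{0\}$. Then there is a nonrandom meromorphic function $\Phi$ with divisor $\x-\x'$ such that, for every $r\in\N$ and a.s.\ on $\{\s(D_r)\ge1\}$,
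\begin{equation}\label{e:gauge}
qe^{h_r}=\Phi\,e^{(V'-V)/2}\,q'e^{h'_r}\qquad\text{on }D_r .
\end{equation}
\end{lem}

\begin{proof}
Let $r<R$ be integers. Condition the density \eqref{e:ope} for $D_R$ on the points in $D_R\setminus D_r$, and compare it with \eqref{e:ope} for $D_r$. Almost surely on $\{\s(D_r)\ge1\}$, we obtain
\[
\operatorname{Re}h_r(z)=\operatorname{Re}h_R(z)+\sum_{r\le|s_i|<R}\log|z-s_i|+\text{const}\qquad(z\in D_r).
\]
The same identity holds for $h'$, and the two measures have the same null sets. The sums cancel on subtraction. Since the functions are holomorphic and vanish at $0$, we get $h_r-h_r'=h_R-h_R'$ on $D_r$.

The configuration is a.s.\ nonempty. So $g=\lim_R(h_R-h_R')$ exists a.s.\ and is entire. It is tail measurable, hence nonrandom by (F3). Put $\Phi=e^gf_\x/f_{\x'}$.
\end{proof}

The last lemma of this section is a case of the martingale property of conditional kernels in \cite{BQS}. Holomorphy gives a short proof.

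\begin{lem}\label{l:mean}
Let $P$ be the projection onto $H$. If $e_1,\dots,e_k\in L^2$ have compact support in $D_r$, then
\[
\E^\mu\det[\langle P^\xi e_i,e_j\rangle]=\det[\langle Pe_i,e_j\rangle].
\]
\end{lem}

\begin{proof}
Let $K^\xi$ be the kernel of $P^\xi$. For $\mathbf z,\mathbf w\in D_r^k$ put
\[
M^\xi(\mathbf z,\mathbf w)=\det[K^\xi(z_i,w_j)]\prod_ie^{(V(z_i)+V(w_i))/2},
\]
and define $M$ from the kernel of $P$ in the same way. These are positive definite kernels, holomorphic in $(\mathbf z,\bar{\mathbf w})$. Correlation functions are the averages of conditional correlation functions, so $\E M^\xi(\mathbf z,\mathbf z)=M(\mathbf z,\mathbf z)$ a.e.

By the sub-mean value inequality for $M^\xi(\mathbf z,\mathbf z)$ and the Schwarz inequality, the supremum of $|M^\xi|$ over a compact set has finite expectation. Hence $\E M^\xi$ is holomorphic in $(\mathbf z,\bar{\mathbf w})$. It agrees with $M$ on the diagonal, and therefore everywhere. Remove the exponential factors, integrate against $\det[e_i(w_j)]\,\overline{\det[e_i(z_j)]}$, and apply Andr\'eief's identity twice.
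\end{proof}

\section{Absolute continuity for spaces of Fock type}\label{s:5}

\subsection{Two bounds for the Hellinger integral}

The lower bound holds for all projection kernels.

\begin{lem}\label{l:lower}
Let $P,P'$ be locally trace class projections with ranges $H,H'$. Then
\begin{equation}\label{e:lower}
\A(\mu_P,\mu_{P'})\ge\D(P,P').
\end{equation}
Moreover, $\D(P,P')>0$ if and only if $P-P'$ is Hilbert--Schmidt and $H\cap H'^\perp=H'\cap H^\perp=\{0\}$. In that case $\D(P,P')=\prod_i\|P'e_i\|$ for some orthonormal basis $\{e_i\}$ of $H$.
\end{lem}

\begin{proof}
The two intersections are the eigenspaces of $P-P'$ for the eigenvalues $\pm1$. This gives the condition for $\D>0$, which we now assume.

The operator $(P-P')^2$ acts on $H$ as $I-PP'P$, and on $H^\perp$ as $(I-P)P'(I-P)$. Take an orthonormal basis $\{e_i\}$ of $H$ with $PP'e_i=\alpha_i^2e_i$, where $\alpha_i=\|P'e_i\|>0$. The vectors $e_i'=P'e_i/\alpha_i$ are orthonormal, and $\langle e_i,e_j'\rangle=\alpha_i\delta_{ij}$. They form a basis of $H'$, because $H'\cap H^\perp=\{0\}$. The operator $(I-P)P'(I-P)$ has the same nonzero eigenvalues as $P'(I-P)P'$, and the latter maps $e'_i$ to $(1-\alpha_i^2)e'_i$. Therefore $\D(P,P')=\prod_i\alpha_i$.

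Let $\psi_n,\psi_n'$ be the wave functions formed from the first $n$ vectors of the two bases. The corresponding $n$-point processes have Hellinger integral
\[
\int|\psi_n||\psi_n'|\ge|\langle\psi_n,\psi_n'\rangle|=\prod_{i\le n}\alpha_i\ge\D(P,P').
\]
As $n$ increases to $\dim H$, they converge weakly to $\mu_P$ and $\mu_{P'}$ by (F1). The Hellinger integral is upper semicontinuous under weak convergence, since $\A(\mu,\mu')$ is the infimum of $\frac12(\int e^Fd\mu+\int e^{-F}d\mu')$ over bounded continuous $F$. This proves \eqref{e:lower}.
\end{proof}

We return to the notation of Section~\ref{s:4} and prove the reverse bound for the gauge constructed there.

\begin{prop}\label{p:upper}
In the situation of Lemma~\ref{l:gauge}, put $u=\Phi/|\Phi|$ and $\tilde P=uP'\bar u$. Then $\A(\mu,\mu')\le\D(P,\tilde P)$.
\end{prop}

\begin{proof}
Write $\A=\A(\mu,\mu')>0$. Let $e_1,\dots,e_k$ be orthonormal functions with compact support in some $D_r$. Let $\nu,\nu'$ be the laws of the exterior configuration $\xi$ under $\mu,\mu'$.

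Since $\mu\sim\mu'$, the projections $P^\xi$ and $uP'^\xi\bar u$ have the same rank $n$ for a.e.\ $\xi$. As their wave functions $\psi_\xi$ and $\psi'_\xi$ we choose positive multiples of
\[
\prod_{i<j}(z_i-z_j)\prod_i(qe^{h_r})(z_i)
\quad\text{and}\quad
\prod_{i<j}(z_i-z_j)\prod_i(uq'e^{h'_r})(z_i).
\]
Both are $1$ if $n=0$. By \eqref{e:gauge}, $\psi_\xi\overline{\psi'_\xi}\ge0$. Consequently
\begin{equation}\label{e:AA}
\A=\int\langle\psi_\xi,\psi'_\xi\rangle\,\sqrt{d\nu\,d\nu'}.
\end{equation}

Let $\Pi$ be the projection of $\bigwedge^nL^2(D_r)$ onto $e_1\wedge\dots\wedge e_k\wedge\bigwedge^{n-k}L^2(D_r)$, with $\Pi=0$ if $n<k$. Complete $e_1,\dots,e_k$ to an orthonormal basis. The formula for inclusion probabilities of a discrete determinantal measure \cite{L} then reads
\[
\|\Pi\psi_\xi\|^2=\det[\langle P^\xi e_i,e_j\rangle],\qquad
\|\Pi\psi'_\xi\|^2=\det[\langle P'^\xi\bar ue_i,\bar ue_j\rangle].
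\]
We insert the bound $\langle\psi_\xi,\psi'_\xi\rangle\le\|\Pi\psi'_\xi\|+\|(I-\Pi)\psi_\xi\|$ into \eqref{e:AA}. The Schwarz inequality and Lemma~\ref{l:mean} give
\[
\A\le\big(\det[\langle\tilde Pe_i,e_j\rangle]\big)^{1/2}
+\big(1-\det[\langle Pe_i,e_j\rangle]\big)^{1/2}.
\]
This inequality does not involve $r$. By approximation it holds for every finite orthonormal system in $L^2$. If the $e_i$ lie in $H$, the second term vanishes, and Hadamard's inequality yields
\begin{equation}\label{e:key}
\A\le\prod_{i=1}^k\|\tilde Pe_i\| .
\end{equation}

Taking $k=1$ shows that $H\cap(uH')^\perp=\{0\}$. Taking logarithms shows that $\|(I-\tilde P)P\|_2^2\le-2\log\A$. The argument is symmetric in $P$ and $\tilde P$. Hence $P-\tilde P=(I-\tilde P)P-\tilde P(I-P)$ is Hilbert--Schmidt and $\D(P,\tilde P)>0$. Applying \eqref{e:key} to the basis of Lemma~\ref{l:lower} completes the proof.
\end{proof}

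\subsection{The general criterion}

\begin{thm}\label{t:gen}
Let $H,H'$ be the spaces of Fock type given by $(V,\x)$ and $(V',\x')$, with projections $P,P'$ and point processes $\mu,\mu'$. The following are equivalent.\\
(a) $\mu$ and $\mu'$ are not singular.\\
(b) $\mu\sim\mu'$.\\
(c) For some gauge $u$, the operator $P-uP'\bar u$ is Hilbert--Schmidt of index zero.

In all cases $\A(\mu,\mu')=\max_u\D(P,uP'\bar u)$. Under (b), there is a meromorphic $\Phi$ with divisor $\x-\x'$ such that $u=\Phi/|\Phi|$ attains the maximum and, a.s.\ and in $L^1(\mu')$,
\begin{equation}\label{e:RNgen}
\frac{d\mu}{d\mu'}=\lim_{r\to\infty}\frac{S_r}{\E^{\mu'}[S_r|\T_r]},
\qquad S_r(\s)=\prod_{|s_i|<r}|\Phi(s_i)|^2e^{V'(s_i)-V(s_i)} .
\end{equation}
\end{thm}

\begin{proof}
If $H$ or $H'$ is $\{0\}$, the corresponding process is empty and all the assertions are immediate. We exclude this case.

Lemma~\ref{l:dich} shows that (a) and (b) are equivalent. By Proposition~\ref{p:upper} and Lemma~\ref{l:lower}, (b) implies (c). The same two results give the formula for $\A$ under (b). If (b) fails, both sides of that formula vanish by \eqref{e:lower}.

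Assume (c). The spaces $N=H\cap(uH')^\perp$ and $N'=uH'\cap H^\perp$ have the same finite dimension $n$. If $n=0$, then (a) follows from Lemma~\ref{l:lower}. Let $n\ge1$. By holomorphy, for a.e.\ $\asf\in\C^n$ evaluation at $\asf$ maps both $N$ and $\bar uN'$ bijectively onto $\C^n$. For such $\asf$ we have direct sums
\[
H=N\dotplus H(\asf),\qquad uH'=N'\dotplus uH'(\asf).
\]
Let $f\in H(\asf)$ be orthogonal to $uH'(\asf)$. It is also orthogonal to $N'$, so it lies in $N\cap H(\asf)=\{0\}$. The same holds with the two spaces exchanged. The projections onto $H(\asf)$ and $uH'(\asf)$ still differ by a Hilbert--Schmidt operator. By Lemma~\ref{l:lower}, $\mu_{H(\asf)}$ and $\mu_{H'(\asf)}$ are not singular.

Now suppose that $\mu(A)=1$ and $\mu'(A)=0$. By (F2), the set $\{\s\,;\,\s+\asf\in A\}$ would separate $\mu_{H(\asf)}$ from $\mu_{H'(\asf)}$ for a.e.\ $\asf$. This contradiction proves (a).

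Finally assume (b). By \eqref{e:ope} and \eqref{e:gauge}, the ratio of the two conditional densities given $\T_r$ is $S_r/\E^{\mu'}[S_r|\T_r]$. Thus
\begin{equation}\label{e:fact}
\frac{d\mu}{d\mu'}=\E^{\mu'}\Big[\frac{d\mu}{d\mu'}\,\Big|\,\T_r\Big]\,
\frac{S_r}{\E^{\mu'}[S_r|\T_r]} .
\end{equation}
The first factor tends to $1$ a.s.\ by (F3). This gives the almost sure convergence in \eqref{e:RNgen}, and Scheff\'e's lemma gives convergence in $L^1$.
\end{proof}

Taking $V=V'=|z|^2$ proves Theorem~\ref{t:1}, and Theorem~\ref{t:3} except for \eqref{e:Phi}. We note for later use that, by \eqref{e:fact},
\begin{equation}\label{e:char}
S_r^{-1}\,d\mu/d\mu'\ \text{ is a.s.\ equal to a $\T_r$-measurable function for every $r$.}
\end{equation}
When $H\neq\{0\}$, this property determines $\Phi$ up to a constant factor, because \eqref{e:ope} is positive a.e.

\section{Palm measures at subcritical configurations}\label{s:6}

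From now on $V(z)=|z|^2$. We write $\|F\|_\g^2=\int|F|^2e^{-|z|^2}dz$. The unitary operator
\[
(W_cf)(z)=e^{i\operatorname{Im}(z\bar c)}f(z-c)
\]
maps $H_\x$ onto $H_{\tau_c\x}$, where $\tau_c$ is translation by $c$. Local estimates may therefore be checked at the origin. In particular, for $f\in H_0$ the function $|f|$ is bounded and Lipschitz on $\C$, with constants at most $C\|f\|$. The zeros of $f\in H_0$ are understood to be those of the entire function $fe^{|z|^2/2}$.

A subcritical configuration $\z$ satisfies, for some $r_0,\kappa>0$,
\begin{equation}\label{e:S}
\z(D(c,r_0))\le(1-\kappa)r_0^2\qquad\text{for all }c\in\C .
\end{equation}

\subsection{Two lemmas on interpolation}

The first lemma uses the singular weight of Berndtsson and Ortega-Cerd\`a \cite{BO}.

\begin{lem}\label{l:dbar}
Let $\z$ satisfy \eqref{e:S}, and let $\delta>0$. Let $F$ be smooth, with $\|\dbar F\|_\g<\infty$ and $\dbar F=0$ within distance $\delta$ of $\z$. Then there is an entire function $f$ such that $F-f$ vanishes on $\z$ and $\|F-f\|_\g\le C\|\dbar F\|_\g$, where $C=C(r_0,\kappa,\delta)$.
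\end{lem}

\begin{proof}
Write $\z=\sum_i\delta_{z_i}$, put $t_i=|z-z_i|^2/r_0^2$, and set
\[
v(z)=\sum_{i\,:\,t_i<1}(\log t_i+1-t_i).
\]
Then $v\le0$ everywhere, $v\ge-C$ on the support of $\dbar F$, and $\partial\dbar v\ge-\z(D(z,r_0))/r_0^2$. For $\omega=|z|^2+v$, the function $\omega-\kappa|z|^2$ is therefore subharmonic. H\"ormander's theorem \cite{H} gives a solution of $\dbar w=\dbar F$ with
\[
\int|w|^2e^{-\omega}\,dz\le\kappa^{-1}\int|\dbar F|^2e^{-\omega}\,dz .
\]
Near a point $a$ of $\z$ of multiplicity $m$, the function $w$ is holomorphic and $|w|^2|z-a|^{-2m}$ is integrable. So $w$ vanishes on $\z$. Take $f=F-w$.
\end{proof}

\begin{lem}\label{l:test}
Let $\y$ be subcritical and $M=1+\sup_c\y(D(c,3))$. There are $C>0$ and $\delta_0\in(0,1)$ with the following property. For every $c\in\C$ there is $\phi_c\in L^2$, supported in $D(c,2)$, such that $\|\phi_c\|\le C$, the zeros of $g_c=P_\y\phi_c$ in $D(c,\delta_0)$ are exactly the points of $\y$ with their multiplicities, and
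\[
|g_c(z)|\ge C^{-1}\min\{1,\dist(z,\y)\}^M\qquad(z\in D(c,\delta_0)).
\]
In particular $H_\y\ne\{0\}$.
\end{lem}

\begin{proof}
Let $\z$ be $\y$ with one point added at $c$. It satisfies \eqref{e:S} with constants independent of $c$. We translate $c$ to the origin. For some $\delta_1=\delta_1(M)>0$, there is an annulus $A=\{t<|z|<t+\delta_1\}\subset D_2\setminus D_1$ at distance at least $\delta_1$ from $\y$. Let $p$ be the monic polynomial whose roots are the points of $\y$ in $D_t$. Let $\chi$ be a smooth cutoff with $\chi=1$ on $D_t$, $\chi=0$ outside $D_{t+\delta_1}$, and $|\nabla\chi|\le C$.

Lemma~\ref{l:dbar}, applied to $\chi p$ and $\z$, gives an entire function $f$ that vanishes on $\y$ and satisfies $(f/p)(0)=1$ and $\|f\|_\g\le C$. So the functional $fe^{-|z|^2/2}\mapsto(f/p)(0)$ on $H_\y$ has norm at least $1/C$. By the mean value property, it is the inner product with
\[
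\phi_0=|A|^{-1}1_A\,e^{|z|^2/2}/\bar p .
\]
Write $g_0=P_\y\phi_0=p\,k\,e^{-|z|^2/2}$ with $k$ entire. Then $k(0)=\langle g_0,\phi_0\rangle=\|g_0\|^2\ge C^{-2}$. Also $k$ is uniformly bounded on $A$, and hence on $D_1$. Thus $|k|$ is bounded below on a disk $D_{\delta_0}$, with constants independent of $c$.
\end{proof}

\subsection{Absolute continuity}

Assume that $\y$ is subcritical and $\x\approx\y$, with blocks of diameter at most $L$. Put
\[
\x^{(n)}=\sum_{j\le n}\x_j+\sum_{j>n}\y_j .
\]
The configurations $\x$ and $\x^{(n)}$ are obtained from $\y$ by moving each point by at most $L$. So they all satisfy \eqref{e:S} with common constants. The sizes of the blocks are bounded, and so is the number of centers $c_j$ in a unit disk.

\begin{lem}\label{l:HS}
$\|P_\x-P_{\x^{(n)}}\|_2^2\le C\sum_{j>n}\eps_j^2$, with $C$ independent of $n$.
\end{lem}

\begin{proof}
Choose smooth $\chi_j$ with $1_{D(c_j,L+1)}\le\chi_j\le1_{D(c_j,L+2)}$ and $|\nabla\chi_j|\le C$, taking only the values $0$ and $1$ within a fixed distance $\delta$ of $\x+\y$. This is possible because $\x+\y$ has a bounded number of points in each unit disk. For an entire $f$ that vanishes on $\x$ and has $\|f\|_\g<\infty$, put
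\[
F=f\prod_{j>n}\frac{p_{\x_j}+\chi_j\,(p_{\y_j}-p_{\x_j})}{p_{\x_j}} .
\]
The function $F$ is smooth, is holomorphic within distance $\delta$ of $\x+\y$, and vanishes on $\x^{(n)}$.

Near a point $z$, only the boundedly many factors with $j\in J(z)=\{j>n\,;\,|z-c_j|\le L+2\}$ differ from $1$. Let $p=\prod_{j\in J(z)}p_{\x_j}$, so that $f/p$ is entire. Translate $z$ to the origin and average over an annulus in $D_1$ that stays away from the roots of $p$. This gives
\[
|(f/p)(z)|^2e^{-|z|^2}\le C\int_{D(z,1)}|f(w)|^2e^{-|w|^2}dw .
\]
On $D(c_j,L+3)$ we have $|p_{\x_j}|\le C$ and $|p_{\y_j}-p_{\x_j}|\le C\eps_j$, since the degrees are bounded. Therefore
\[
|F(z)-f(z)|+|\dbar F(z)|\le C\,|(f/p)(z)|\sum_{j\in J(z)}\eps_j .
\]
We integrate and apply Lemma~\ref{l:dbar} with $\z=\x^{(n)}$. The result is
\[
\big\|(I-P_{\x^{(n)}})(fe^{-|z|^2/2})\big\|^2
\le C\sum_{j>n}\eps_j^2\int_{D(c_j,L+3)}|f(w)|^2e^{-|w|^2}dw .
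\]
Sum this over an orthonormal basis of $H_\x$. Since the kernel of $P_\x$ is at most $1/\pi$ on the diagonal, we get $\|(I-P_{\x^{(n)}})P_\x\|_2^2\le C\sum_{j>n}\eps_j^2$. The same argument applies with $\x$ and $\x^{(n)}$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2} (absolute continuity)]
Let $\z=\sum_{j>n}\y_j$. By \eqref{e:codim}, $H_\y$ and $H_{\x^{(n)}}$ have the same finite codimension in $H_\z$. So $P_{\x^{(n)}}-P_\y$ has finite rank and index zero, and $\G_{\x^{(n)}}\sim\G_\y$ by Theorem~\ref{t:1}. By Lemmas~\ref{l:HS} and \ref{l:lower},
\begin{equation}\label{e:TV}
\A(\G_{\x^{(n)}},\G_\x)\to1 .
\end{equation}
The dichotomy gives $\G_{\x^{(n)}}\sim\G_\x$ for large $n$. Hence $\G_\x\sim\G_\y$.
\end{proof}

\begin{proof}[Proof of \eqref{e:Phi}]
Let $\Phi_n$ be the product of the first $n$ factors in \eqref{e:Phi}. For large $|z-c_j|$ we have $p_{\x_j}/p_{\y_j}=1+O(\eps_j|z-c_j|^{-1})$, so its logarithmic derivative is $O(\eps_j|z-c_j|^{-2})$. The series $\sum_j\eps_j(1+|c_j|)^{-2}$ converges by the Schwarz inequality. Hence $\Phi_n$ converges, locally uniformly outside $\x+\y$, to a meromorphic function $\Phi$ with divisor $\x-\y$.

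Suppose that $D_r$ contains the first $n$ blocks. Multiplication by $\Phi_n$ maps $H_\y(\xi_R)$ onto $H_{\x^{(n)}}(\xi_R)$. It preserves the convergence \eqref{e:E}, because $\Phi_n$ is bounded away from its poles and the maximum principle applies near them. So it maps the range of the conditional kernel of $\G_\y$ into that of $\G_{\x^{(n)}}$. These ranges have the same dimension a.s., because the measures are equivalent. Thus $\Phi_n$ satisfies \eqref{e:char} for the pair $(\G_{\x^{(n)}},\G_\y)$ and all large $r$, and therefore for all $r$.

By \eqref{e:TV}, $d\G_{\x^{(n)}}/d\G_\y\to d\G_\x/d\G_\y$ in $L^1(\G_\y)$. Hence $\Phi$ satisfies \eqref{e:char} for $(\G_\x,\G_\y)$. It is therefore a constant multiple of the function in Theorem~\ref{t:gen}. A constant factor changes neither \eqref{e:hell} nor, by Lemma~\ref{l:rigid}(1), the quotient in \eqref{e:RN}.
\end{proof}

\subsection{Singularity}

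\begin{proof}[Proof of Theorem~\ref{t:2} (singularity)]
By the dichotomy, it is enough to show that $\G_\x\sim\G_\y$ implies $\x\approx\y$. Theorem~\ref{t:1} provides a gauge $u$ such that $T=P_\x-uP_\y\bar u$ is Hilbert--Schmidt. With the notation of Lemma~\ref{l:test}, put $f_c=P_\x(u\phi_c)$. Then
\begin{equation}\label{e:mod}
\big\||f_c|-|g_c|\big\|\le\|f_c-ug_c\|=\|Tu\phi_c\|=:\eta(c).
\end{equation}
As $c\to\infty$, $u\phi_c\to0$ weakly, so $\eta(c)\to0$. The functions $|f_c|$ and $|g_c|$ are uniformly Lipschitz. Hence $|f_c|-|g_c|\to0$ uniformly on $\C$.

Fix $\delta>0$ with $(4M+1)\delta<\delta_0$. Let $U$ be the union of the open disks of radius $2\delta$ around the points of $\y$, and let $U_j$ be its components. Let $\y_j$ and $\x_j$ be the restrictions of $\y$ and $\x$ to $U_j$, and let $c_j$ be a point of $\y_j$. A connected union of $M$ of the disks would put $M$ points of $\y$ in a unit disk. So $|\y_j|<M$ and $U_j\subset D(c_j,4M\delta)$. The supports of the $\phi_{c_j}$ have bounded overlap and $T$ is Hilbert--Schmidt, so
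\begin{equation}\label{e:eta}
\sum_j\eta(c_j)^2<\infty .
\end{equation}

\emph{Step 1: only finitely many points of $\x$ lie outside $U$.}
At such a point $x$ we have $f_x(x)=0$ and $|g_x(x)|\ge C^{-1}\delta^M$. By the uniform convergence above, this is impossible for large $|x|$.

\emph{Step 2: comparison of zeros.}
Write $f_j=f_{c_j}$ and $g_j=g_{c_j}$, and let $\z_j$ be the configuration of zeros of $f_j$ in $U_j$. On the $\delta$-neighborhood of $\partial U_j$, the function $|g_j|$ is bounded below by a constant, and for large $j$ so is $|f_j|$. On this neighborhood $m_j=f_j/g_j$ is holomorphic. By \eqref{e:mod}, the harmonic function $\log|m_j|$ has $L^2$-norm at most $C\eta(c_j)$ there. The interior gradient estimate gives $|m_j'/m_j|\le C\eta(c_j)$ on $\partial U_j$.

The boundary $\partial U_j$ consists of circular arcs of bounded total length. Integrating $(z-c_j)^km_j'/m_j$ over it, we obtain
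\begin{equation}\label{e:pow}
\big|\langle\z_j-\y_j,(z-c_j)^k\rangle\big|\le C\eta(c_j)\qquad(0\le k\le M).
\end{equation}
For large $j$, the case $k=0$ gives $|\z_j|=|\y_j|$. Newton's identities then give
\begin{equation}\label{e:poly}
\max_{|z-c_j|\le1}|p_{\z_j}(z)-p_{\y_j}(z)|\le C\eta(c_j).
\end{equation}

\emph{Step 3: $\z_j=\x_j$ for large $j$.}
We have $\x_j\le\z_j$, since $f_j\in H_\x$. Suppose that $\z_j-\x_j$ contains a point $a_j$ for infinitely many $j$. For these $j$, the functions $\tilde f_j=f_j/(z-a_j)$ belong to $H_\x$, and their norms are bounded by the maximum principle. They tend to zero pointwise, hence weakly. Put $\tilde g_j=P_\y(\bar u\tilde f_j)$. Since $T$ is compact,
\[
\|\tilde f_j-u\tilde g_j\|=\|T\tilde f_j\|\to0 .
\]
On the $\delta$-neighborhood of $\partial U_j$, the function $|\tilde f_j|$ is bounded below. So the argument for \eqref{e:pow} with $k=0$ applies to $\tilde f_j$ and $\tilde g_j$. It shows that, for large $j$, $\tilde g_j$ has exactly $|\y_j|-1$ zeros in $U_j$. This contradicts $\tilde g_j\in H_\y$.

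\emph{Step 4: the remaining points.}
By Steps 1--3, there are $J$ and finite configurations $\asf,\mathsf b$ such that
\[
\x=\asf+\sum_{j>J}\x_j,\qquad \y=\mathsf b+\sum_{j>J}\y_j ,
\]
and, by \eqref{e:eta} and \eqref{e:poly}, the blocks with $j>J$ satisfy Definition~\ref{d:close}. The sums are empty if $\y$ is finite. Put $\y'=\mathsf b+\sum_{j>J}\x_j$. Then $\y'\approx\y$, so $\G_{\y'}\sim\G_\y\sim\G_\x$. In particular, $H_\x$ and $H_{\y'}$ are nonzero. By \eqref{e:codim}, $P_\x-P_{\y'}$ has finite rank and trace $|\mathsf b|-|\asf|$. Lemma~\ref{l:rigid}(2) forces $|\asf|=|\mathsf b|$. Adding $(\asf,\mathsf b)$ as one more pair of blocks, unless both are empty, gives $\x\approx\y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2} (separated configurations)]
If \eqref{e:l2} holds, blocks of one point show that $\x\approx\y$. Conversely, let $\x\approx\y$ with $\y$ separated. Then $|p_{\y_j}(z)|\ge C^{-1}|z-y|$ on a disk of fixed radius around each point $y$ of $\y_j$. By Rouch\'e's theorem, for large $j$ the polynomial $p_{\x_j}$ has exactly one root within distance $C\eps_j$ of each such $y$. Match these points, and match the finitely many remaining blocks arbitrarily. Then \eqref{e:l2} holds.
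\end{proof}

\section{Concluding remarks and examples}\label{s:7}

\noindent\textbf{1.} \emph{The density bound in Theorem~\ref{t:2} is sharp.}
The lattice $\Lambda=\sqrt\pi(\mathbb Z+i\mathbb Z)$ has density $1/\pi$, and its Weierstrass function satisfies $|\sigma(z)|e^{-|z|^2/2}\asymp\dist(z,\Lambda)$ \cite{SW}. Put $x_\lambda=\lambda e^{t_\lambda}$, where $t_\lambda=(|\lambda|^2\log|\lambda|)^{-1}$ for $|\lambda|\ge10$ and $t_\lambda=0$ otherwise. Then $|x_\lambda-\lambda|<1/8$ and $\sum_\lambda|x_\lambda-\lambda|^2<\infty$. Let
\[
\Theta(z)=\prod_{|\lambda|\ge10}\frac{1-z/x_\lambda}{1-z/\lambda},
\qquad\Omega=\{z\,;\,\dist(z,\Lambda)\ge1/4\}.
\]
For $z\in\Omega$, the logarithm of the modulus of a factor is $-t_\lambda+O(|\lambda|^{-1}|z|^{-1})$ if $|\lambda|\le|z|/2$. Otherwise it is $O(|z||\lambda|^{-2}|\lambda-z|^{-1})$. The error terms have a bounded sum, and $\sum_{|\lambda|\le R}t_\lambda=2\log\log R+O(1)$. Hence $|\Theta(z)|\asymp(\log|z|)^{-2}$ for large $z\in\Omega$.

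Let $\y$ and $\x$ consist of the points $\lambda$ and $x_\lambda$ with $\lambda\ne0,\sqrt\pi$. The entire functions vanishing on $\y$ are $g\sigma/(z(z-\sqrt\pi))$ with $g$ entire. Those vanishing on $\x$ are their products with $\Theta$. By the maximum principle, finiteness of $\|\cdot\|_\g$ can be tested on $\Omega$. The two conditions on $g$ are therefore
\[
\int_{\Omega\setminus D_2}\frac{|g|^2}{|z|^4}\,dz<\infty
\qquad\text{and}\qquad
\int_{\Omega\setminus D_2}\frac{|g|^2}{|z|^4\log^4|z|}\,dz<\infty .
\]
They mean that $g\in\Pol_1$ and $g\in\Pol_2$, respectively. Thus $\G_\y$ has one point and $\G_\x$ has two. So $\G_\x\perp\G_\y$, although $\x$ and $\y$ are separated, have density $1/\pi$, and satisfy \eqref{e:l2}.

\medskip
\noindent\textbf{2.} \emph{The gauge in Theorem~\ref{t:1} cannot be omitted.}
Let $e_k=(\pi k!)^{-1/2}z^ke^{-|z|^2/2}$, and let $\z_n^\pm$ consist of the roots of $z^n=\pm\sqrt{n!}$. The reproducing kernels at these roots span the same space as the orthogonal vectors
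\[
\sum_{m\ge0}(\pm1)^m\Big(\frac{(n!)^m\,a!}{(a+mn)!}\Big)^{1/2}e_{a+mn},\qquad 0\le a<n .
\]
Up to errors whose squared norms sum to $O(1/n)$, these vectors are $e_0\pm e_n,e_1,\dots,e_{n-1}$. Hence $P_{\z_n^\pm}$ is within $o(1)$, in Hilbert--Schmidt norm, of the projection onto the closed span of $e_0\mp e_n,e_{n+1},e_{n+2},\dots$.

Let $u_n=-1$ on $\{|z|^2<n/2\}$ and $u_n=1$ elsewhere. Tail bounds for gamma distributions give $\|u_ne_0+e_0\|^2+\sum_{k\ge n}\|u_ne_k-e_k\|^2\to0$. With the unit vector $\zeta_n=(e_0-e_n)/\sqrt2\in H_{\z_n^+}$, we obtain
\[
\|P_{\z_n^+}-u_nP_{\z_n^-}u_n\|_2\to0,\qquad\|P_{\z_n^-}\zeta_n\|\to0 .
\]

We now place such clusters far apart. Let $(\x,\y,u)$ and $(\x',\y',u')$ each consist of two finite configurations and a real gauge equal to $1$ outside a compact set. Put $T=P_\x-uP_\y u$, and define $T'$ likewise. As $b\to\infty$, the finite-dimensional spaces $H_0\ominus H_\x$ and $H_0\ominus H_{\tau_b\x'}$ become orthogonal. So $P_{\x+\tau_b\x'}=P_\x+P_{\tau_b\x'}-P_0+o(1)$ in Hilbert--Schmidt norm. As $(u-1)P_0$ and $P_0-P_\y$ are Hilbert--Schmidt, and likewise for the primed objects, the cross terms vanish in the limit and
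\[
P_{\x+\tau_b\x'}-\hat uP_{\y+\tau_b\y'}\hat u=T+W_bT'W_b^*+o(1),
\qquad\hat u=u\,u'(\cdot-b).
\]

Choose $n_k$, and then successively $b_k$, tending to infinity fast enough, and put $\x=\sum_k\tau_{b_k}\z^+_{n_k}$ and $\y=\sum_k\tau_{b_k}\z^-_{n_k}$. At every finite stage we can keep $\|T\|_2<1/2$, and $\|P_\x W_{b_k}\zeta_{n_k}\|>1/2$ for all clusters already placed. Passing to strong limits gives $\|P_\x-uP_\y u\|_2\le1/2$ for a gauge $u$. Hence $\G_\x\sim\G_\y$.

On the other hand, the vectors $W_{b_k}\zeta_{n_k}$ tend to zero weakly. Their images under $P_\x$ have norm at least $1/2$, while their images under $P_\y$ tend to zero. So $P_\x-P_\y$ is not compact. Condition \eqref{e:l2} fails as well, since in any matching a cluster of size $n$ contributes at least $4n(n!)^{1/n}\sin^2(\pi/2n)\ge4/e$ to the sum.

\medskip
\noindent\textbf{3.} When neither configuration is subcritical, Theorem~\ref{t:1} is still a complete criterion, but we have not expressed it in terms of the points. The two examples show that a square summable matching is then neither sufficient nor necessary.

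\medskip
\noindent\textbf{Question.} Is there a geometric description of the equivalence classes for separated configurations of density $1/\pi$?

\end{document}
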